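\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Hyperboundedness and size]
{Hyperbounded convolution operators\\ and the size of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability $\nu$ on the torus $\T^d$ is $L^p$-improving when convolution by $\nu$ is
hyperbounded, i.e. maps some $L^p$ into $L^q$ with $q>p$. In 1976 Stein asked for a
description of these measures in terms of their size.

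We determine exactly what size can decide, where a size condition means any condition
invariant under $C^1$ changes of coordinates. We prove that all $C^1$ images of $\nu$ are
$L^p$-improving if and only if the sets which are flat at $k$ scales have $\nu$-measure
exponentially small in $k$. When this fails, the generic image is not $L^p$-improving.
Some image is $L^p$-improving if and only if $\nu$ satisfies a Frostman condition.

It follows that every Ahlfors regular measure of dimension greater than $d-1$ is
$L^p$-improving, and that a self-similar measure, with arbitrary overlaps, is
$L^p$-improving if and only if it is not carried by a hyperplane. For these measures we also
show that $(n_k\cdot x)$ is uniformly distributed mod 1 for $\nu$ almost every $x$, whenever
the $n_k\in\Z^d$ are distinct and $|n_k|\le\exp(k^{o(1)})$. This growth condition is sharp.
\end{abstract}

\maketitle

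\section{Introduction}

Let $\mu$ be the Haar probability of $\T^d=\R^d/\Z^d$, and let $\nu$ be a Borel probability on
$\T^d$. Then $P_\nu f:=\nu*f$ is a Markov operator which preserves $\mu$. It is called
{\it hyperbounded}, and $\nu$ is called {\it $L^p$-improving}, if $P_\nu$ maps $L^p(\mu)$ into
$L^q(\mu)$ for some $p<q$. By interpolation, this is the same as
$\|P_\nu\|_{L^2\to L^q}<\infty$ for some $q>2$ \cite[Proposition 3.2]{CL}. Cohen and Lin
\cite{CL} developed the ergodic theory of hyperbounded Markov operators, and illustrated by
many examples how hard it is to recognize hyperboundedness from $\nu$.

Stein \cite{St} asked for a characterization of the $L^p$-improving measures, if possible in
terms of their size. A simple necessary condition is {\it Frostman's condition}: for some
$s>0$ and $C<\infty$,
\begin{equation} \label{frostman}
\nu(B(x,r))\le Cr^s \qquad \text{for all } x \text{ and } r>0.
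\end{equation}
It is not sufficient. The classical sufficient conditions use either decay of the
Fourier-Stieltjes coefficients, or a product structure. To the second kind belong the
results on Riesz products \cite{Bo}, \cite{Ri}, on the Cantor-Lebesgue measure \cite{Ob}, on
Cantor measures of constant ratio \cite{Ch}, and on further Cantor and Markov measures
\cite{DHR}. Hare \cite{Ha} characterized $L^p$-improving measures by the $\Lambda(p)$
constants of the level sets of $|\hat\nu|$, and necessary conditions were studied in
\cite{GHR}.

The closest results known to us under hypotheses of size alone are those of Rossi and
Shmerkin \cite{RS} on the line and of Khalil \cite{Kh} in $\R^d$. They show that convolution by
a non-concentrated measure raises $L^q$-dimensions. At resolution $\delta$, this is a gain for
sets of measure at most $\delta^\varepsilon$. Hyperboundedness requires a power gain for all
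small sets, uniformly in the resolution.
\smallskip

The usual notions of size (dimensions, finiteness of energies, Ahlfors regularity, doubling)
do not depend on the choice of $C^1$ coordinates. We take this invariance as the meaning of
``size''. Denote by $\D$ the set of $C^1$ diffeomorphisms of $\T^d$, which is a Baire space in
the $C^1$ topology, and by $\phi\nu$ the image of $\nu$ under $\phi$. Subsets of $\T^d$ are
identified with periodic subsets of $\R^d$.
\smallskip

{\bf Definition.} Let $L\ge2$. A set $E\subset\T^d$ is {\it $L$-flat at scale} $r\in(0,1]$ if
there is a unit vector $\theta$ such that
$$
|\theta\cdot(x-y)|\le r/L \qquad\text{whenever } x,y\in E \text{ and } |x-y|\le r.
$$
Scales $r_1>\dots>r_k$ are {\it $L$-separated} if $r_{j+1}\le r_j/L$ for $j<k$. We call $E$
{\it $(L,k)$-flat} if it is $L$-flat at $k$ scales which are $L$-separated ($\theta$ may depend
on the scale). A probability $\nu$ is {\it thick} if there are $L$ and $C$ such that
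\begin{equation} \label{thick}
\nu(E)\le C2^{-k}\qquad\text{for every } k\ge0 \text{ and every $(L,k)$-flat Borel set } E.
\end{equation}

On the circle, $L$-flatness at scale $r$ says just that no two points of $E$ are at a distance
in $(r/L,r]$. Thickness then says that a set of measure $\beta$ contains distances of all
orders of magnitude, with $O(1+\log\frac1\beta)$ exceptions.

\begin{theo} \label{main}
Let $\nu$ be a probability on $\T^d$.

(i) If $\nu$ is thick, then $P_{\phi\nu}$ is hyperbounded for every $\phi\in\D$. In particular,
$P_\nu$ is hyperbounded.

(ii) If $\nu$ is not thick, then the set of $\phi\in\D$ with $P_{\phi\nu}$ hyperbounded is
meagre.

(iii) $P_{\phi\nu}$ is hyperbounded for some $\phi\in\D$ if and only if $\nu$ satisfies
\eqref{frostman}.
\end{theo}

Thus, among all $C^1$-invariant conditions, {\it thickness is the weakest which is sufficient
for hyperboundedness, and Frostman's condition is the strongest which is necessary}. There are
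measures which satisfy \eqref{frostman} and are not thick. For them the answer depends on the
coordinates, and we do not decide in which coordinates it is positive (see Problem 1).
\smallskip

Part (i) is proved in Section 3, by showing that the set $\{|\hat\nu|\ge\eta\}$ is lacunary of
order $O(1+\log\frac1\eta)$. Parts (ii) and (iii) are proved in Section 4. In Section 5 we
verify thickness for Ahlfors regular measures of dimension greater than $d-1$, for uniformly
perfect measures on the circle, and for self-similar measures not carried by a hyperplane.
In Section 6 we obtain for thick measures a version of Weyl's metric theorem, with an optimal
growth condition.
\medskip

\section{Flat sets and thick measures}

{\bf Notations.} We write $e(t):=\exp(2\pi it)$ and $\hat\nu(\xi):=\int e(-\xi\cdot x)d\nu(x)$
for $\xi\in\Z^d$. For real $t$, $\|t\|$ is the distance from $t$ to $\Z$. Dyadic cubes are
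half-open. For dyadic $r\le\frac12$, the {\it color} of the cube $r(n+[0,1)^d)$ is the class of
$n$ in $(\Z/2\Z)^d$. This coloring is periodic, and points in different cubes of the same
color are more than $r$ apart.

\begin{lem} \label{improve}
Assume that for some $L_0\ge2$, $C$ and $\gamma<1$, every $(L_0,k)$-flat Borel set has
$\nu$-measure at most $C\gamma^k$ ($k\ge0$). Then for every $\varepsilon>0$ and all large $L$,
every $(L,k)$-flat Borel set has $\nu$-measure at most $C\varepsilon^k$. In particular, $\nu$
is thick.
\end{lem}
\begin{proof}
Take $m$ with $\gamma^m\le\varepsilon$, and $L\ge L_0^m$. A set which is $L$-flat at scale $r$
is $L_0$-flat at the scales $r,r/L_0,\dots,r/L_0^{m-1}$. Hence $(L,k)$-flat sets are
$(L_0,mk)$-flat.
\end{proof}

{\bf Definition.} Let $r\le\frac12$ be dyadic. A Borel set $G\subset\T^d$ is an {\it $L$-stack
at scale $r$} if there is a unit vector $\theta$ such that $|\theta\cdot(x-y)|\le r/L$ whenever
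$x,y\in G$ lie in the same dyadic cube of side $r$.

\begin{lem} \label{stacks}
Let $\nu$ satisfy \eqref{thick}, and let $\varepsilon>0$. For all large $L$, any $L$-stacks
$G_1,\dots,G_k$ at $L$-separated scales satisfy
\begin{equation} \label{product}
\int\prod_{j=1}^k(a+b1_{G_j})\,d\nu\le C(a+b\varepsilon)^k \qquad\text{for all } a,b\ge0.
\end{equation}
\end{lem}
\begin{proof}
The part of an $L$-stack at scale $r$ which lies in the cubes of one color is $L$-flat at scale
$r$. Hence, for $J\subset\{1,\dots,k\}$, the set $\bigcap_{j\in J}G_j$ is a union of $2^{d|J|}$
Borel sets which are $(L,|J|)$-flat. By Lemma \ref{improve}, applied with $2^{-d}\varepsilon$,
its measure is at most $C\varepsilon^{|J|}$. Now expand the product.
\end{proof}

\begin{prop} \label{invariant}
If $\nu$ is thick and $\phi\in\D$, then $\phi\nu$ is thick.
\end{prop}
\begin{proof}
Let $L,C$ be as in \eqref{thick}. Lift $\phi$ to $\R^d$, and let $K\ge1$ bound the norms of
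$D\phi$ and of its inverse. Divide $\T^d$ into $N$ dyadic cubes of side at most $\frac14$, on
each of which $D\phi$ varies by at most $1/(2KL)$. Put $L'=2K^2L$.

Let $E$ be $L'$-flat at a scale $r\le1/L'$, with direction $\theta$. Let $Q$ be one of the
cubes, and $A$ the value of $D\phi$ at a point of $Q$. If $x,y\in Q\cap\phi^{-1}E$ and
$|x-y|\le r/K$, then $x,y$ lie in the same translate of $Q$, and $|\phi(x)-\phi(y)|\le r$. Hence
$$
|A^t\theta\cdot(x-y)|\le|\theta\cdot(\phi(x)-\phi(y))|+\frac{|x-y|}{2KL}\le\frac r{K^2L}.
$$
Since $|A^t\theta|\ge1/K$, the set $Q\cap\phi^{-1}E$ is $L$-flat at scale $r/K$.

If $E$ is $(L',k)$-flat, this applies to all its scales except possibly the first. Therefore
$\nu(\phi^{-1}E)\le NC2^{-(k-1)}$.
\end{proof}

{\bf Remark.} On the circle flatness involves only distances, so thickness is preserved even
by bi-Lipschitz homeomorphisms.
\medskip

\section{Large Fourier-Stieltjes coefficients of thick measures}

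In this section we prove Theorem \ref{main}(i). We measure a set of frequencies by the depth
of the Cantor-like configurations which it contains.
\smallskip

{\bf Definition.} Fix $M\ge2$. A {\it tree of depth} $0$ is a one-point subset of $\Z^d$. A
{\it tree of depth} $k+1$ is a union $T=T'\cup T''$ of two disjoint trees of depth $k$ with
$$
\max\{\diam T',\diam T''\}\le\dist(T',T'')/M.
$$
The trees of positive depth which occur in the construction of $T$, including $T$, are its
{\it nodes}. The {\it rank} of $\Lambda\subset\Z^d$ is the supremum of the depths of the trees
contained in $\Lambda$.
\smallskip

A tree of depth $k$ has $2^k$ points, and each of them belongs to $k$ nodes. A set of rank $0$
has at most one point.

\begin{lem} \label{rank}
There is $N=N(d,M)$ such that if $\Lambda\subset\Z^d$ has rank at most $k$, then:

(i) $\|f\|_4^2\le(16N)^k\|f\|_2^2$ for every trigonometric polynomial $f$ with spectrum in
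$\Lambda$.

(ii) For $R\ge2$, at most $(4N\log_2R)^k$ points $\xi\in\Lambda$ satisfy $|\xi|\le R$.
\end{lem}
\begin{proof}
We may assume $\Lambda$ finite, and use induction on $k$, the case $k=0$ being trivial. Let
$\Lambda$ have rank $k\ge1$. Among the trees of depth $k$ in $\Lambda$ choose $T_0$ of least
diameter, and fix $\xi_0\in T_0$. For $j\ge0$ put
$$
\Lambda_j:=\{\xi\in\Lambda:\ 2^j\le|\xi-\xi_0|<2^{j+1}\}.
$$
Partition $\Lambda_j$ into at most $N(d,M)$ pieces of diameter at most $2^j/(M+1)$.
{\it Each piece has rank at most $k-1$.} Indeed, if a piece contained a tree $T_1$ of depth
$k$, then $\diam T_0\le\diam T_1\le2^j/(M+1)$, so $\dist(T_0,T_1)\ge M2^j/(M+1)$. Then
$T_0\cup T_1$ would be a tree of depth $k+1$.

If $\Lambda$ lies in the ball of radius $R$, at most $3\log_2R$ of the $\Lambda_j$ are
non-empty. This gives (ii).

For (i), we may assume $\xi_0=0$. Let $f_j$ be the part of $f$ with spectrum in $\Lambda_j$. By
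the induction hypothesis and Cauchy-Schwarz, $\|f_j\|_4^2\le N(16N)^{k-1}\|f_j\|_2^2$. Let $g$
be a sum of some $f_i$ with $i\le j-3$. The spectrum of $|g|^2g$ lies in
$\{|\xi|<3\cdot2^{j-2}\}$, so $|g|^2g$ is orthogonal to $f_j$. Thus the term linear in $f_j$
disappears from the expansion of $\int|g+f_j|^4d\mu$. With $u=\|g\|_4$ and $v=\|f_j\|_4$,
H\"older's inequality yields
$$
\|g+f_j\|_4^4\le u^4+6u^2v^2+4uv^3+v^4\le(u^2+4v^2)^2.
$$
Consequently $\|\sum f_j\|_4^2\le4\sum\|f_j\|_4^2$ when $j$ runs over one residue class modulo
3. Since $f$ is the sum of a constant and three such sums, (i) follows.
\end{proof}

{\bf Remark.} Sets of finite rank are a variant of the lacunary sets of finite order of
Sj\"ogren and Sj\"olin \cite{SS}, and the rank is modeled on Bateman's splitting number
\cite{Ba}.
\smallskip

For a node $S$, let $r_S$ be the power of 2 determined by
\begin{equation} \label{scale}
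\frac1{4\sqrt d}<r_S\diam S\le\frac1{2\sqrt d}\,.
\end{equation}
Since $\diam S\ge1$, we have $r_S\le\frac12$. The next proposition does not involve $\nu$. It
says that a polynomial with spectrum in a tree can be large only where many stacks meet. The
method of controlling a function and its gradient by one majorant is Dolgopyat's \cite{Do}.
Dyatlov and Jin \cite{DJ} applied it to Fourier transforms on regular sets.

\begin{prop} \label{majorant}
For every $L\ge2$ there are $M$ and $c\in(0,\frac12]$, depending only on $d$ and $L$, with the
following property. Let $T$ be a tree of depth $k$, and let $|a_\xi|\le1$ for $\xi\in T$. Then
we can attach to each node $S$ an $L$-stack $G_S$ at scale $r_S$, so that for all $x$
\begin{equation} \label{pointwise}
\Big|2^{-k}\sum_{\xi\in T}a_\xi e(\xi\cdot x)\Big|^2\le
2^{-k}\sum_{\xi\in T}\ \prod_{S\ni\xi}\big(1-c+c1_{G_S}(x)\big).
\end{equation}
For each $\xi\in T$, the $k$ scales $r_S$ with $S\ni\xi$ are $L$-separated.
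\end{prop}
\begin{proof}
Put $\delta=1/(32\sqrt dL)$, and let $K\ge4\sqrt dL$ be a power of 2. Choose
$M\ge\max\{2K,11\}$ with $\cos\pi\delta+6/M<1$, and define $c$ by
$$
\sqrt{1-c}=\cos\pi\delta+6/M.
$$
Then $0<c\le\sin^2\pi\delta\le\frac12$. If $S=S'\cup S''$ and $S'$ is a node, then
$\diam S'\le\diam S/M$, so by \eqref{scale} $r_{S'}\ge Mr_S/2\ge Kr_S$. The same holds for
$S''$. This proves the last assertion.

For each tree $S$ in the construction of $T$ choose $\xi_S\in S$, with $\xi_S=\xi_{S'}$ when
$S=S'\cup S''$, and put
$$
p_S(x):=\frac1{|S|}\sum_{\xi\in S}a_\xi e((\xi-\xi_S)\cdot x).
$$
By induction on the depth we construct $G_S$ and a positive function $u_S$ such that
\begin{equation} \label{cone}
|p_S|\le u_S,\qquad |\nabla p_S|\le11(\diam S)\,u_S .
\end{equation}
For a one-point set we take $u_S=1$. For a node, $u_S$ will be constant on the dyadic cubes of
side $r_S/K$.

Let $S=S'\cup S''$, and write $r=r_S$, $\Delta=\diam S$ and $\zeta=\xi_{S''}-\xi_{S'}$. Then
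$$
p_S(x)=\tfrac12\big(p_{S'}(x)+e(\zeta\cdot x)p_{S''}(x)\big),
$$
and $\Delta/2\le|\zeta|\le\Delta$, because $\Delta\le(1+2/M)\dist(S',S'')$. Put
$v=\big(\frac12(u_{S'}^2+u_{S''}^2)\big)^{1/2}$. The functions $u_{S'}$, $u_{S''}$ and $v$ are
constant on each dyadic cube $Q$ of side $r$.

Fix such a cube $Q$ in $[0,1)^d$ and a point $x_Q\in Q$. Put $A=p_{S'}(x_Q)$ and
$B=p_{S''}(x_Q)$, and write $\bar AB=|AB|e(t)$. Let
$$
Z=\{x\in Q:\ \|\zeta\cdot x+t\|\le\delta\},
$$
and define $G_S\cap Q$ as the union of the dyadic cubes of side $r/K$ which meet $Z$. For
$x,y\in Z$, the number $\zeta\cdot(x-y)$ is within $2\delta<\frac12$ of an integer. Its absolute
value is at most $\Delta\sqrt d\,r\le\frac12$, so that integer is $0$. Let $\theta=\zeta/|\zeta|$.
Since $|\zeta|>1/(8\sqrt d\,r)$, for $x,y\in G_S\cap Q$ we get
$$
|\theta\cdot(x-y)|\le16\sqrt d\,\delta r+2\sqrt d\,r/K\le r/L .
$$
The vector $\theta$ does not depend on $Q$, so $G_S$ is an $L$-stack at scale $r$. We define
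\begin{equation} \label{recursion}
u_S^2:=\tfrac12(u_{S'}^2+u_{S''}^2)(1-c+c1_{G_S}).
\end{equation}

On $G_S$ we have $|p_S|\le\frac12(u_{S'}+u_{S''})\le v=u_S$. Now let $x\in Q\setminus G_S$. By
\eqref{cone} for $S'$,
$$
|p_{S'}(x)-A|\le11\frac\Delta M\sqrt d\,r\,u_{S'}\le\frac6Mu_{S'},
$$
and likewise $|p_{S''}(x)-B|\le6u_{S''}/M$. Since $x\notin Z$,
$$
|A+e(\zeta\cdot x)B|^2\le(|A|^2+|B|^2)(1+\cos2\pi\delta)\le4v^2\cos^2\pi\delta .
$$
Hence $|p_S(x)|\le v(\cos\pi\delta+6/M)=u_S(x)$. Finally, $v\le\sqrt2u_S$ yields
$$
|\nabla p_S|\le\Big(\frac{11}M+2\pi\Big)\Delta v\le\sqrt2(1+2\pi)\Delta u_S\le11\Delta u_S .
$$
This completes the induction. By \eqref{recursion}, $u_T^2$ is the right-hand side of
\eqref{pointwise}.
\end{proof}

\begin{theo} \label{spectrum}
Let $\nu$ be thick. There are $M$ and $A$ such that for every $0<\eta\le1$ the set
$\{\xi\in\Z^d:|\hat\nu(\xi)|\ge\eta\}$ has rank at most $A(1+\log\frac1\eta)$.
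\end{theo}
\begin{proof}
Take $L$ from Lemma \ref{stacks} with $\varepsilon=\frac12$, and $M,c$ from Proposition
\ref{majorant}. Let $T$ be a tree of depth $k$ on which $|\hat\nu|\ge\eta$. Put
$a_\xi=\hat\nu(\xi)/|\hat\nu(\xi)|$ and $p(x)=2^{-k}\sum_{\xi\in T}a_\xi e(\xi\cdot x)$. Then
$\int p\,d\nu=2^{-k}\sum_{\xi\in T}|\hat\nu(\xi)|\ge\eta$. By \eqref{pointwise} and
\eqref{product},
$$
\eta^2\le\int|p|^2d\nu\le C(1-c/2)^k .
$$
This bounds $k$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Proposition \ref{invariant} it is enough to treat $P_\nu$. Let $f$ be a trigonometric
polynomial, and for $i\ge0$ let $g_i$ be the part of $P_\nu f$ with spectrum in
$\{2^{-i-1}<|\hat\nu|\le2^{-i}\}$. Then $\|g_i\|_2\le2^{-i}\|f\|_2$. By Theorem \ref{spectrum}
and Lemma \ref{rank}(i), there is $B>1$, independent of $i$ and $f$, with
$\|g_i\|_4\le B^{i+1}\|g_i\|_2$. Choose $t\in(0,1)$ with $B^t<2$, and define $q>2$ by
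$\frac1q=\frac{1-t}2+\frac t4$. By H\"older's inequality,
$$
\|P_\nu f\|_q\le\sum_{i\ge0}\|g_i\|_2^{1-t}\|g_i\|_4^t\le
\Big(\sum_{i\ge0}2^{-i}B^{t(i+1)}\Big)\|f\|_2 ,
$$
and the series converges.
\end{proof}

{\bf Remarks.} 1. The last step is the argument behind Hare's criterion \cite{Ha}.

2. A thick measure need not be Rajchman, as the Cantor-Lebesgue measure shows. So Theorem
\ref{spectrum} cannot be replaced by a decay estimate.

3. For thick $\nu$ on the circle, the results of \cite{CL} on hyperbounded operators now
apply. For instance, $P_\nu$ is quasi-compact in every $L^r$, $1<r<\infty$.
\medskip

\section{Necessary conditions for hyperboundedness}

We start with an arithmetic condition. For non-zero $n_1,\dots,n_k\in\Z^d$, consider the Bohr
sets
$$
B_\delta:=\{x\in\T^d:\ \|n_j\cdot x\|\le\delta\ \text{ for } 1\le j\le k\}.
$$

\begin{lem} \label{bohr}
Let $\sigma$ be a probability with $\|P_\sigma\|_{L^2\to L^q}\le m$, $q>2$. If
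$0<\delta\le\frac12$ and $|n_{j+1}|\ge|n_j|/\delta$ for $j<k$, then
$$
\sigma(B_\delta)\le m\big(7\delta^{\frac12-\frac1q}\big)^k .
$$
\end{lem}
\begin{proof}
The mean over $y\in\T^k$ of $\mu\{x:\|n_j\cdot x-y_j\|\le\delta/2 \text{ for all } j\}$ is
$\delta^k$. The difference of two points of such a set is in $B_\delta$, so
$\mu(B_\delta)\ge\delta^k$.

Let $N=[1/(12\delta)]$ and $f(x)=\prod_{j}\sum_{|a|\le N}e(an_j\cdot x)$. The growth of $|n_j|$
makes the frequencies $\sum_ja_jn_j$ distinct, so $\|f\|_2^2=(2N+1)^k$. On $B_{2\delta}$ each
factor of $f$ is at least $(2N+1)/2$. Hence $\mu(B_{2\delta})\le(4/(2N+1))^k\le(48\delta)^k$.

Since $P_\sigma1_{B_{2\delta}}\ge\sigma(B_\delta)$ on $B_\delta$, we have
$\sigma(B_\delta)\mu(B_\delta)^{1/q}\le m\,\mu(B_{2\delta})^{1/2}$, and the lemma follows.
\end{proof}

{\bf Remark.} Lemma \ref{bohr} gives a positive answer to Problem 3 of \cite{CL}: {\it for any
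positive sequence $a_n\to0$ ($|n|\to\infty$) there is a probability $\nu$ on $\T$ with
$\sum a_n|\hat\nu(n)|^2<\infty$ and $P_\nu$ not hyperbounded.} Let $F_j$ be a Fej\'er kernel
with at least half of its mass on $\{\|x\|\le2^{-j^2}\}$, and let $\nu$ have density
$\sum_{j\ge1}2^{-j}F_j(m_jx)$. The series $\sum a_n|\hat\nu(n)|^2$ converges when the integers
$m_j$ grow fast enough. But $\nu\{\|m_jx\|\le2^{-j^2}\}\ge2^{-j-1}$ for all $j$, which is
incompatible with the case $k=1$ of the lemma.
\smallskip

A large part of any flat set can be pushed into a Bohr set by a map close to the identity.

\begin{prop} \label{push}
Let $L$ be large, depending only on $d$, and put $\delta=3/\sqrt L$. Let $\sigma$ be a
probability and $E$ an $(L,k+1)$-flat Borel set. Then there are non-zero $n_1,\dots,n_k\in\Z^d$
with $|n_{j+1}|\ge|n_j|/\delta$, and a map $h:\T^d\to\R^d$ whose supremum norm and Lipschitz
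constant are at most $8d/\sqrt L$, such that
$$
\sigma\{x:\ x+h(x)\in B_\delta\}\ge2^{-dk}\sigma(E).
$$
\end{prop}
\begin{proof}
After discarding its largest scale, $E$ is $L$-flat at $L$-separated scales $r_1>\dots>r_k$
with $r_1\le1/L$. Let $\theta_1,\dots,\theta_k$ be the directions. Let $\rho_j$ be the power of 2
with $r_j/2<\sqrt d\rho_j\le r_j$, and call the dyadic cubes of side $\rho_j$ the $j$-cubes. By
the pigeonhole principle there is a Borel set $E'\subset E$ with
$\sigma(E')\ge2^{-dk}\sigma(E)$, which for each $j$ meets $j$-cubes of one color only.

Put $\lambda_j=\sqrt L/r_j$, and choose $n_j\in\Z^d$ with $|n_j-\lambda_j\theta_j|\le\sqrt d$.
For large $L$ we have $\lambda_j/2\le|n_j|\le2\lambda_j$, so
$|n_{j+1}|/|n_j|\ge L/4\ge1/\delta$. In each $j$-cube $Q$ which meets $E'$ choose $x_Q\in E'$. By
flatness,
\begin{equation} \label{slab}
|n_j\cdot(x-x_Q)|\le\frac1{\sqrt L}+\frac{\sqrt d}L\le\frac2{\sqrt L}
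\qquad\text{for } x\in E'\cap Q.
\end{equation}

We define successively maps $h_j:E'\to\R^d$, with $h_j$ constant on $E'\cap Q$ for each
$j$-cube $Q$. Its value there is a real multiple of $n_j$, of length at most
$1/(2|n_j|)\le r_j/\sqrt L$, chosen so that
$$
n_j\cdot\big(x_Q+h_1(x_Q)+\dots+h_j(x_Q)\big)\in\Z .
$$
Let $h=h_1+\dots+h_k$, and note that $\sum_{i\ge j}|h_i|\le2r_j/\sqrt L$. The maps
$h_1,\dots,h_j$ are constant on $E'\cap Q$, and $|n_j\cdot\sum_{i>j}h_i|\le4/L$. Together with
\eqref{slab}, this gives $\|n_j\cdot(x+h(x))\|\le\delta$ for all $x\in E'$ and all $j$.

Let $x,y\in E'$ with $h(x)\ne h(y)$, and let $j$ be the first index for which they lie in
different $j$-cubes. These cubes have the same color, so $\dist(x,y)\ge\rho_j$ in $\T^d$, while
$$
|h(x)-h(y)|\le4r_j/\sqrt L\le8\sqrt{d/L}\ \rho_j .
$$
Extend each coordinate of $h$ to $\T^d$ without increasing its supremum norm or its Lipschitz
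constant. The extension has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $m\ge1$ let $\D_m$ be the set of $\phi\in\D$ with
\begin{equation} \label{uniform}
\|P_{\phi\nu}\|_{L^2\to L^{q}}\le m, \qquad q=2+1/m.
\end{equation}
Their union is the set of $\phi$ with $P_{\phi\nu}$ hyperbounded. The bound \eqref{uniform} can
be tested on trigonometric polynomials, so it passes to uniform limits of the maps $\phi$. In
particular, $\D_m$ is closed.

Suppose that the union is not meagre. Then some $\D_m$ contains a neighborhood of some
$\phi_0$. Put $\sigma=\phi_0\nu$. There is $\varepsilon>0$ such that
$\|P_{(\id+h)\sigma}\|_{L^2\to L^q}\le m$ for all smooth $h:\T^d\to\R^d$ with supremum norm and
Lipschitz constant at most $\varepsilon$. By mollification, the smoothness of $h$ can be
dropped.

Take $L$ so large that $8d/\sqrt L\le\varepsilon$, and that $\delta=3/\sqrt L$ satisfies
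$2^d\cdot7\delta^{\frac12-\frac1q}\le\frac12$. By Proposition \ref{push} and Lemma \ref{bohr},
every $(L,k+1)$-flat Borel set $E$ satisfies
$$
\sigma(E)\le2^{dk}m\big(7\delta^{\frac12-\frac1q}\big)^k\le m2^{-k}.
$$
Hence $\sigma$ is thick, and by Proposition \ref{invariant} so is $\nu=\phi_0^{-1}\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $P_\sigma$ maps $L^2$ into $L^q$, then $P_\sigma1_{B(0,2r)}\ge\sigma(B(x,r))$ on $B(x,r)$
shows that $\sigma$ satisfies \eqref{frostman} with $s=d(\frac12-\frac1q)$. Condition
\eqref{frostman} is preserved by diffeomorphisms, so it is necessary.

Conversely, assume \eqref{frostman}. Let $\psi$ be smooth, equal to 1 on $[0,1]^d$ and supported
in $(-1,2)^d$. For a dyadic cube $Q\subset\T^d$ of side $2^{-j}$, $j\ge2$, let $\psi_Q$ be the
corresponding rescaled translate of $\psi$. Let $\omega_Q$ be independent random vectors in
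$\R^d$ with a common smooth compactly supported density, and put
$$
\phi(x)=x+\varepsilon\sum_{j\ge2}4^{-j}\sum_{Q\text{ of side }2^{-j}}\psi_Q(x)\,\omega_Q .
$$
The series converges in $C^1$, and $\phi\in\D$ when $\varepsilon$ is small. Fix an integer
$m\ge2$ with $sm\ge3(d+1)$. For large $|n|$ choose $j$ with $2^j\le|n|^{1/3}<2^{j+1}$. We have
$$
\mathbb E\,|\widehat{\phi\nu}(n)|^{2m}=
\int\mathbb E\,e\Big(n\cdot\sum_{i=1}^{2m}(-1)^i\phi(x_i)\Big)\,d\nu(x_1)\cdots d\nu(x_{2m}).
$$
Join two indices when the corresponding points are within $3\sqrt d\,2^{-j}$ of each other.

If some $i$ is isolated, let $Q$ be the cube of side $2^{-j}$ containing $x_i$. Then $\omega_Q$
enters the phase only through $\pm\varepsilon4^{-j}n\cdot\omega_Q$. Since
$4^{-j}|n|\ge|n|^{1/3}$ and the density is smooth, the inner expectation is $O(|n|^{-d-1})$.

If no index is isolated, the graph contains a forest with at least $m$ edges. By
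\eqref{frostman}, these configurations have measure $O(2^{-jsm})=O(|n|^{-d-1})$.

Hence almost surely $\widehat{\phi\nu}\in\ell^{2m}(\Z^d)$. By the H\"older and Hausdorff-Young
inequalities, $P_{\phi\nu}$ then maps $L^2$ into $L^q$ with $\frac1q=\frac12-\frac1{2m}$.
\end{proof}

{\bf Remarks.} 1. The use of Baire category among $C^1$ maps to create arithmetic structure
goes back to Kaufman \cite{Kau}.

2. Part (iii) is included to complete the picture. Its proof is Kahane's method of random
images \cite{Ka}, which Ekstr\"om \cite{Ek} carried out for diffeomorphisms of the line.
\medskip

{\bf Example 1.} {\it A measure satisfying \eqref{frostman} which is not thick}

Let $\nu$ be the distribution on $\T$ of $\sum_{j\ge1}\epsilon_j2^{-j}$, where $\epsilon_j=0$ if
$2^m\le j<2^m+m$ for some $m\ge2$, and the other digits are independent and uniform on
$\{0,1\}$. The zero digits have density $0$, so \eqref{frostman} holds for every $s<1$. The
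support of $\nu$ is $2^{m-1}$-flat at scale $2^{-2^m}$ for every $m\ge2$, so $\nu$ is not thick.
By Theorem \ref{main}, some $C^1$ images of $\nu$ are $L^p$-improving and others are not. Hence
{\it no $C^1$-invariant condition is both necessary and sufficient for hyperboundedness.}
\medskip

\noindent
{\bf Problem 1.} {\it Suppose that for some $C$ and $\alpha>0$ we have
$\nu(x+B)\le C\mu(B)^\alpha$, for all $x$ and all Bohr sets $B$, with arbitrary frequencies
and radii. Is $P_\nu$ hyperbounded?}

A condition of this kind is the natural candidate for deciding the case left by Theorem
\ref{main}.
\medskip

\section{Hyperbounded operators defined by fractal measures}

We denote by $E^{(t)}$ the open $t$-neighborhood of a set $E$. The hypothesis of the next
theorem is a form of the absolute decay condition of Kleinbock, Lindenstrauss and Weiss
\cite{KLW}. No doubling property is assumed.

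\begin{theo} \label{decaying}
Let $\nu$ be a probability on $\T^d$. Assume that there are $C$, $s>0$ and $r_0\in(0,\frac14]$
such that
\begin{equation} \label{decay}
\nu\big(B(x,r)\cap H^{(\varepsilon r)}\big)\le C\varepsilon^s\,\nu(B(x,2r))
\end{equation}
for all $x\in\supp\nu$, $r\le r_0$, $0<\varepsilon<1$ and all hyperplanes $H$ through $x$. Then
$\nu$ is thick, so $P_\nu$ is hyperbounded.
\end{theo}
\begin{proof}
Let $L\ge\max\{8,1/r_0\}$, and let $E\subset\supp\nu$ be $L$-flat at a scale $r\le r_0$, with
direction $\theta$. Let $\{x_i\}$ be a maximal $r/4$-separated subset of $E$, and $H_i$ the
hyperplane through $x_i$ orthogonal to $\theta$. The sets $B(x_i,r/2)\cap H_i^{(2r/L)}$ cover
$E^{(r/L)}$. The open balls $B(x_i,r)$ lie in $E^{(r)}$, and no point belongs to more than $9^d$
of them. By \eqref{decay},
$$
\nu(E^{(r/L)})\le9^dC(4/L)^s\,\nu(E^{(r)})\le\tfrac12\nu(E^{(r)})
$$
when $L$ is large. If $E$ is $(L,k)$-flat, this applies at the scales $r_2,\dots,r_k$. Since
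$r_{j+1}\le r_j/L$, we obtain $\nu(E)\le2^{-(k-1)}$.
\end{proof}

Recall that $\nu$ is {\it Ahlfors regular} of dimension $s$ if $\nu(B(x,r))$ is comparable to
$r^s$, uniformly in $x\in\supp\nu$ and $r\le1$.

\begin{cor}
$P_\nu$ is hyperbounded in each of the following cases:

(i) $\nu$ is Ahlfors regular on $\T^d$, of dimension $s>d-1$.

(ii) $d=1$ and $\nu$ is uniformly perfect, i.e. for some $K>1$ we have
$\nu(B(x,r))\le\frac12\nu(B(x,Kr))$ for all $x\in\supp\nu$ and all small $r$.
\end{cor}
\begin{proof}
(i) The set $B(x,r)\cap H^{(\varepsilon r)}$ is covered by $O(\varepsilon^{1-d})$ balls of radius
$\varepsilon r$, so \eqref{decay} holds with exponent $s-d+1$.

(ii) Here $H=\{x\}$, and \eqref{decay} follows by iterating the hypothesis.
\end{proof}

{\bf Remarks.} 1. The bound $s>d-1$ cannot be relaxed, as the Haar measure of a subtorus of
codimension one shows.

2. Uniformly perfect measures are those for which Rossi and Shmerkin \cite{RS} proved
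improvement of $L^q$-dimensions. They include all doubling measures with support $\T$.
\smallskip

We now turn to iterated function systems. A compactly supported probability $\nu$ on $\R^d$ is
{\it $L^p$-improving} if convolution by $\nu$ maps $L^2(\R^d)$ into $L^q(\R^d)$ for some $q>2$.
Let $f_1,\dots,f_N$ be contractions with attractor $K$, and let $p_1,\dots,p_N$ be positive with
sum 1. There is a unique probability $\nu$ on $K$ with $\nu=\sum_ip_i\,f_i\nu$. We impose no
separation condition.

\begin{theo} \label{similar}
Assume that either the $f_i$ are similarities of $\R^d$, or $d=1$ and they are $C^{1+\alpha}$
contractions of a compact interval into itself, with non-vanishing derivatives. Then $\nu$ is
$L^p$-improving if and only if $K$ is not contained in a hyperplane. In that case the
projection of $\nu$ to $\T^d$ is thick.
\end{theo}
\begin{proof}
If $K$ lies in a hyperplane, apply the convolution to the indicator of a box of thickness
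$\varepsilon$ parallel to it, with the other sides long and fixed. A bound from $L^2$ to $L^q$
would give $\varepsilon^{1/q}=O(\varepsilon^{1/2})$ as $\varepsilon\to0$, which is false.

Assume that $K$ lies in no hyperplane. For a word $w=w_1\dots w_n$ put
$K_w=f_{w_1}\circ\dots\circ f_{w_n}(K)$. There are $a,\delta\in(0,1)$ and $\ell\ge1$ such that for
every word $w$:

(a) $\diam K_{wi}\ge a\diam K_w$ for every $i$.

(b) For every hyperplane $H$ there is a word $v$ of length $\ell$ with
$\dist(K_{wv},H)\ge\delta\diam K_w$.

\noindent
For similarities, (a) is clear, and (b) follows by scaling from
$\inf_H\max_{x\in K}\dist(x,H)>0$. For $C^{1+\alpha}$ maps of an interval, choose two words
$v,v'$ of the same length with $K_v\cap K_{v'}=\emptyset$. Then (a) and (b) follow from the
bounded distortion of the compositions.

Let $\omega$ be a sequence of independent letters with distribution $(p_i)$. The point
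$\bigcap_nK_{\omega|n}$ has distribution $\nu$. For $r<\diam K$, let $w(r)$ be the shortest
initial word of $\omega$ with $\diam K_{w(r)}\le r$. By (a), $\diam K_{w(r)}>ar$. Take $L\ge2$
larger than $1/(a\delta)$, $a^{-\ell}$ and $1/\diam K$. Then $w(r/L)$ is at least $\ell$ letters
longer than $w(r)$.

Let $E$ be a periodic Borel set which is $L$-flat at $L$-separated scales $r_1>\dots>r_k$. For
$j\ge2$ let $A_j$ be the event that $K_{w(r_j)}$ meets $E$. These events decrease. On $A_j$, the
set $E\cap K_{w(r_j)}$ is within $r_j/L$ of a hyperplane. By (b), some continuation $v$ of length
$\ell$ gives a set $K_{w(r_j)v}$ disjoint from $E$. Therefore, with $p=\min p_i$,
$$
\mathbb P(A_{j+1})\le(1-p^\ell)\,\mathbb P(A_j),
$$
and $\nu(E)\le(1-p^\ell)^{k-2}$. By Lemma \ref{improve}, the projection of $\nu$ is thick.

To pass to $\R^d$, we may rescale so that $K\subset[0,\frac14]^d$. Write $f=\sum_Qf1_Q$, over the
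dyadic cubes of side $\frac14$. Each $\nu*(f1_Q)$ is supported in a cube of side $\frac12$, so its
norm can be computed on $\T^d$. These supports have bounded overlap. By Theorem \ref{main}(i),
for some $q>2$,
$$
\|\nu*f\|_q^q\le C\sum_Q\|f1_Q\|_2^q\le C\|f\|_2^q . \qedhere
$$
\end{proof}

{\bf Remarks.} 1. For $d=1$, the theorem says that every such measure other than a point mass
is $L^p$-improving. This contains the theorems of Oberlin \cite{Ob} and Christ \cite{Ch} that
the Cantor measures of constant ratio are $L^p$-improving. Those measures are infinite
convolutions, and we use no such structure.

2. Arc length on a parabola is $L^p$-improving, but a $C^1$ change of coordinates makes the arc
straight. So curvature is not a matter of size in our sense.
\medskip

\section{Application to uniform distribution modulo 1}

Weyl proved that for distinct integers $n_k$, the sequence $(n_kx)$ is uniformly distributed
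(u.d.) mod 1 for Lebesgue almost every $x$. Cohen and Lin \cite[Proposition 6.15]{CL} obtained
the same conclusion $\nu$-a.e., when $P_\nu$ is hyperbounded and $(n_k)$ has bounded gaps. For
thick measures we find the exact range of growth.

We need to count the large coefficients of the conditional measures
$\nu_B:=\nu(\,\cdot\cap B)/\nu(B)$. The point of the next estimate is that the exponent does not
depend on $B$.

\begin{prop} \label{count}
Let $\nu$ be thick and $0<\eta<1$. There is $A$ such that for every Borel set $B$ with
$\beta=\nu(B)>0$, and every $R\ge4$,
$$
\#\{\xi\in\Z^d:\ |\xi|\le R,\ |\hat\nu_B(\xi)|\ge\eta\}\le\big(\beta^{-1}\log_2R\big)^A .
$$
\end{prop}
\begin{proof}
Put $\delta=\eta^2/4$ and $\lambda=2/\delta$. Let $L$ be a power of 2 for which Lemma
\ref{stacks} holds with $\varepsilon=\exp(-\lambda)$, and take $M,c$ from Proposition
\ref{majorant}. Call a dyadic scale $r\le\frac12$ {\it bad} if some $L$-stack $G$ at scale $r$ has
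$\nu_B(G)>\delta$.

Let $G_1,\dots,G_b$ be such stacks, at $L$-separated bad scales. By Jensen's inequality and
\eqref{product},
$$
\exp(2b)\le\int\exp\Big(\lambda\sum_j1_{G_j}\Big)d\nu_B\le
\frac1\beta\int\prod_j\big(1+\varepsilon^{-1}1_{G_j}\big)d\nu\le\frac{C2^b}\beta .
$$
Hence $b\le\log(C/\beta)$. The dyadic scales split into $\log_2L$ families which are
$L$-separated, so the number $b_0$ of bad scales is at most $\log_2L\cdot\log(C/\beta)$.

Let $\Lambda$ be the set to be counted. For a bad scale $r$, put $\Delta=1/(4\sqrt d\,r)$ and tile
$\R^d$ by cubes of diameter $\Delta$. Divide the tiles into $N_d$ classes, so that different
tiles of one class are more than $2\Delta$ apart; $N_d$ depends only on $d$. The union of one
class contains no two points at a distance in $(\Delta,2\Delta]$. Keeping one class for each bad
scale, we find $\Lambda'\subset\Lambda$ with $|\Lambda'|\ge N_d^{-b_0}|\Lambda|$. By \eqref{scale},
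no node of a tree in $\Lambda'$ has a bad scale.

Let $T\subset\Lambda'$ be a tree of depth $k\ge1$, and apply Proposition \ref{majorant} with
$a_\xi=\hat\nu_B(\xi)/|\hat\nu_B(\xi)|$. All the stacks satisfy $\nu_B(G_S)\le\delta$. So for each
$\xi\in T$, the set where more than half of the $k$ functions $1_{G_S}$, $S\ni\xi$, equal 1 has
$\nu_B$-measure at most $2\delta$. Integrating \eqref{pointwise} against $\nu_B$, we get
$$
\eta^2\le\eta^2/2+(1-c)^{k/2}.
$$
Thus the rank of $\Lambda'$ is at most some $k_0$, which depends only on $\nu$ and $\eta$. By
Lemma \ref{rank}(ii), $|\Lambda|\le N_d^{b_0}(4N\log_2R)^{k_0}$, and the assertion follows.
\end{proof}

\begin{theo} \label{weyl}
Let $\nu$ be a thick probability on $\T^d$, and let $(n_k)$ be distinct elements of $\Z^d$ with
\begin{equation} \label{growth}
\log(2+|n_k|)=O(k^\varepsilon)\qquad\text{for every }\varepsilon>0 .
\end{equation}
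Then $(n_k\cdot x)$ is u.d. mod 1 for $\nu$-a.e. $x$.
\end{theo}
\begin{proof}
Fix an integer $h\ne0$, and put $S_N(x)=\frac1N\sum_{k=1}^Ne(hn_k\cdot x)$. By Weyl's criterion we
have to show that $S_N\to0$ $\nu$-a.e. Fix $\eta\in(0,1)$ and $z\in\{1,-1,i,-i\}$, and let
$B_N=\{\operatorname{Re}(zS_N)>2\eta\}$.

If $\nu(B_N)>0$, then integration over $B_N$ yields
$\frac1N\sum_{k\le N}|\hat\nu_{B_N}(hn_k)|\ge2\eta$. So at least $\eta N$ of these coefficients
have absolute value at least $\eta$. With $R_N=4+|h|\max_{k\le N}|n_k|$, Proposition \ref{count}
and \eqref{growth} give, for large $N$,
$$
\nu(B_N)\le(\eta N)^{-1/A}\log_2R_N\le N^{-1/(2A)} .
$$
This is summable along $N_j=[\exp\sqrt j\,]$. By the Borel-Cantelli lemma, and since $\eta$ and
$z$ are arbitrary, $S_{N_j}\to0$ a.e. As $N_{j+1}/N_j\to1$ and the summands are bounded,
$S_N\to0$ a.e.
\end{proof}

{\bf Example 2.} {\it Condition \eqref{growth} is sharp}

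Let $\nu$ be the middle-thirds Cantor-Lebesgue measure, which is thick by Theorem
\ref{similar}. Fix $s\ge1$, and list in increasing order the sums $n_k$ of $s$ distinct powers of
3. The first $N=\binom ms$ terms are those formed from $1,3,\dots,3^{m-1}$. Hence
$\log n_k=O(k^{1/s})$, and
$$
\frac1N\sum_{k=1}^Ne(n_kx)=\Big(\frac1m\sum_{j=0}^{m-1}e(3^jx)\Big)^s+O(1/m).
$$
By the ergodic theorem for $x\mapsto3x$, this converges $\nu$-a.e. to $\hat\nu(-1)^s$. Since
$|\hat\nu(-1)|=\prod_{j\ge1}|\cos(2\pi/3^j)|\ne0$, for $\nu$-a.e. $x$ the sequence $(n_kx)$ is not
u.d. Thus \eqref{growth} cannot be replaced by the same bound for a single $\varepsilon>0$.
\smallskip

{\bf Remark.} For self-similar and non-concentrated measures, sequences of polynomial growth
can also be treated with the estimates of Tsujii \cite{Ts} and Khalil \cite{Kh} on the number of
large Fourier coefficients. Theorem \ref{weyl} allows, for example,
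$n_k=[\exp\exp\sqrt{\log k}\,]$, once the finitely many repeated terms are removed.

\end{document}
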